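\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\END}{\hfill$\lozenge$}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the Spectrum of Neural Field Models]{On the Spectrum of Neural Field Models with Transmission Delays}
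\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{delay equation, neural field, characteristic equation, multiplicity, Weyl law}

\begin{abstract}
Van Gils, Janssens, Kuznetsov and Visser derived a characteristic equation for delayed neural fields whose connectivity is a sum of $N$ exponentials, subject to non-degeneracy conditions. They expected the order of a root to equal the order of the corresponding pole of the resolvent. We give a characteristic equation without such conditions, for any continuous connectivity and delay, and reduce it to an explicit $N\times N$ determinant for exponentials. The order of a root is always the algebraic multiplicity. It lies between the pole order and $N$ times the pole order, and the upper extreme occurs, so the expectation holds for $N=1$ and fails for every $N\ge2$. We then determine, for every sum of exponentials, the asymptotic distribution of the eigenvalues near the essential spectrum and near infinity. A positive synaptic delay makes their number in a large disk grow exponentially. These laws extend to smooth real connectivities, at infinity for all gains outside a set of capacity zero.
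\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Neural field equations treat cortical tissue as a continuum, with the mean membrane potential as state variable. They go back to Wilson and Cowan \cite{WC}, Amari \cite{Am} and Nunez \cite{Nu}, and the finite speed of action potentials enters them as a delay that depends on distance. Stability and bifurcation of a steady state are governed by the spectrum of the linearisation. This spectrum was studied with functional analytic tools in \cite{FF,VF}, and van Gils, Janssens, Kuznetsov and Visser \cite{GJKV} made it the basis of a normal form theory in the sun-star framework.

The model describes $p$ populations on a bounded domain $\Omega\subset\RR^n$,
\begin{equation}\label{eq:NF}
\frac{\partial V_i}{\partial t}(t,\rr)=-\alpha_iV_i(t,\rr)+\sum_{j=1}^p\int_{\overline\Omega}\hat J_{ij}(\rr,\rr')S_j\bigl(V_j(t-\tau_{ij}(\rr,\rr'),\rr')\bigr)\,d\rr'
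\end{equation}
with decay rates $\alpha_i>0$, connectivities $\hat J_{ij}$, activation functions $S_j$ and delays $\tau_{ij}$.

The main spectral theorem of \cite[\S3.3]{GJKV} concerns one population on $[-1,1]$, the zero steady state, the delay $\tau_0+|x-r|$ and a sum of $N$ exponentials as connectivity. It says that a root $\lambda$ of a $2N\times2N$ determinant $\det S(\lambda)$ is an eigenvalue if three non-degeneracy conditions hold. The remark after that theorem expresses the expectation that the order of the root equals the order of $\lambda$ as a pole of the resolvent. Accumulation of eigenvalues at $-\alpha$ is observed numerically in \cite{VF} and \cite[\S5.2]{GJKV}. Subsequent work splits the determinant into even and odd factors \cite{Dij}, adds diffusion \cite{SKG} and treats rectangles \cite{SPDG}. The explicit criteria there also exclude degenerate values of $\lambda$. To our knowledge neither the question on multiplicities nor the asymptotic distribution of the eigenvalues has been settled.

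The purpose of this paper is to remove the non-degeneracy conditions, to answer the question, and to count the eigenvalues. For example, if the linearised connectivity $J(|x-r|)$ is a sum of exponentials with $J(0)\ne0$ and if $\tau_0>0$, then the number of eigenvalues with $|\lambda|\le R$ outside a fixed small disk around $-\alpha$ is asymptotic to
\begin{equation}\label{eq:headline}
\sqrt{8|J(0)|\tau_0R/\pi^3}\;e^{\tau_0R/2}
\end{equation}
For $\tau_0=0$ it is asymptotic to $4NR/\pi$.

We proceed as follows. In \S\ref{sec:setting} we fix the setting. In \S\ref{sec:spectrum} we give a characteristic equation for \eqref{eq:NF} in general (Theorem \ref{thm:general}) and reduce it to finite dimensions on an interval (Theorem \ref{thm:matrix} and Corollary \ref{cor:exp}). The question from \cite{GJKV} is answered in Theorems \ref{thm:mult} and \ref{thm:counter}. In \S\ref{sec:distr} we prove the asymptotic laws at $-\alpha$ (Theorem \ref{thm:acc}) and at infinity (Theorem \ref{thm:inf}). What remains open is described in \S\ref{sec:disc}, and the asymptotic analysis of the explicit determinant is in the appendix.

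Several of our tools are classical. Theorem \ref{thm:general} applies the multiplicity theory of Gohberg and Sigal \cite{GS} in the manner of Kaashoek and Verduyn Lunel \cite{KVL}, see also \cite{LdW}. The reduction in Theorem \ref{thm:matrix} comes from the theory of semi-separable kernels \cite{GK,GGK,GM}, and \eqref{eq:day} is a form of Day's formula \cite{Bo,GM}. We include short derivations in the form we need. The law at $-\alpha$ is in the spirit of the comparison theorems for operator pencils in \cite{Ma}, and the law for $\tau_0=0$ is an analogue of Zworski's count of resonances on the line \cite{Zw}. The idea of using subharmonicity in a parameter to obtain generic lower bounds is taken from Christiansen \cite{Ch} and Dinh and Vu \cite{DV}.

\section{Functional analytic setting}\label{sec:setting}
\subsection{Basic definitions and assumptions}
Let $\hat V$ be any continuous steady state of \eqref{eq:NF} and put $J_{ij}(\rr,\rr')=\hat J_{ij}(\rr,\rr')S_j'(\hat V_j(\rr'))$. Throughout we assume
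\begin{itemize}
\item[(H)] The functions $J_{ij}$ and $\tau_{ij}$ are continuous on $\overline\Omega\times\overline\Omega$, and $0\le\tau_{ij}\le h$ for some $h>0$.
\end{itemize}
Set $Y=C(\overline\Omega;\CC^p)$, $X=C([-h,0];Y)$ and $\alpha=\diag(\alpha_i)$, and define $L:X\to Y$ by
\[
(L\phi)_i(\rr)=\sum_j\int_{\overline\Omega}J_{ij}(\rr,\rr')\phi_j(-\tau_{ij}(\rr,\rr'),\rr')\,d\rr'
\]
The linearised semigroup has generator $A\phi=\phi'$, defined for those $\phi\in C^1([-h,0];Y)$ with $\phi'(0)=-\alpha\phi(0)+L\phi$. Let $L_z$ be the compact integral operator on $Y$ with kernel $J_{ij}e^{-z\tau_{ij}}$ and let $\Delta(z)=z+\alpha-L_z$. By \cite[Prop.~VI.6.7]{EN}, $z\in\rho(A)$ if and only if $\Delta(z)$ is invertible, and then
\begin{equation}\label{eq:res}
(R(z,A)\phi)(\theta)=e^{z\theta}\Delta(z)^{-1}\bigl(\phi(0)+L\phi^z\bigr)+\phi^z(\theta),\qquad \phi^z(\theta)=\int_\theta^0e^{z(\theta-s)}\phi(s)\,ds
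\end{equation}
The eigenvectors at $\lambda$ are the functions $e^{\lambda\theta}q$ with $0\neq q\in\ker\Delta(\lambda)$.

\subsection{Fredholm determinants}
For $z$ in $\CC_\alpha=\CC\setminus\{-\alpha_1,\dots,-\alpha_p\}$ put $M_z=(z+\alpha)^{-1}L_z$. We regard its kernel as a scalar kernel on $p$ disjoint copies of $\overline\Omega$ and define
\[
\DD(z)=\det(I-M_z)=\sum_{\nu\ge0}\frac{(-1)^\nu}{\nu!}\int\det\bigl[M_z(y_i,y_j)\bigr]_{i,j=1}^\nu\,dy_1\cdots dy_\nu
\]
By Hadamard's inequality $\DD$ is holomorphic on $\CC_\alpha$ and $\DD(z)\to1$ as $\RE z\to+\infty$.

We use the following facts on continuous kernels $M$, see \cite{GGK,Si}. The determinant is multiplicative and vanishes exactly when $I-M$ is not invertible. It agrees with the usual determinant when $M$ has finite rank or is of trace class on $L^2$. If $(I-tM)^{-1}=I+t\mathcal R_t$, then $\mathcal R_t$ has a continuous kernel and
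\begin{equation}\label{eq:logder}
\partial_t\log\det(I-tM)=-\int\tr\mathcal R_t(\rr,\rr)\,d\rr
\end{equation}

\section{Resolvents and spectra}\label{sec:spectrum}
\subsection{Spectral structure}
Let $F$ be an operator function that is holomorphic near $\lambda$. We write $d_j(F)$ for the dimension of the space of polynomials $q(z)$, taken modulo $(z-\lambda)^j$, that satisfy $F(z)q(z)\equiv0$ modulo $(z-\lambda)^j$. Comparing coefficients gives $d_j(z-A)=\dim\ker(\lambda-A)^j$. If $F$ is a square matrix with $\det F\not\equiv0$, its local Smith form $\diag((z-\lambda)^{\nu_i})$ shows that $d_j(F)=\sum_i\min(j,\nu_i)$ and that $\det F$ vanishes to order $\sum_i\nu_i$. The positive $\nu_i$ are the \emph{partial multiplicities} of $F$.

\begin{theorem}\label{thm:general}
Assume only \textup{(H)}. Then
\[
\sigma(A)=\{-\alpha_1,\dots,-\alpha_p\}\cup\{\lambda\in\CC_\alpha:\DD(\lambda)=0\}
\]
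Each zero $\lambda$ of $\DD$ is a pole of $R(\cdot,A)$ and an eigenvalue whose algebraic multiplicity is the order of the zero. The order of the pole is the size of the largest Jordan block. Hence the two orders agree if and only if $\dim\ker(\lambda-A)=1$.
\end{theorem}
\begin{proof}
The $i$th component of $\Delta(-\alpha_i)$ is a compact operator, so it is not surjective and $-\alpha_i\in\sigma(A)$. On $\CC_\alpha$ we have $\Delta(z)=(z+\alpha)(I-M_z)$, which gives the description of $\sigma(A)$.

Let $\DD(\lambda)=0$. Modulo $(z-\lambda)^j$, the solutions of $\phi'=z\phi$ are $\phi=e^{z\theta}q(z)$, and the domain condition for $A$ becomes $\Delta(z)q(z)\equiv0$. Thus $d_j(z-A)=d_j(I-M_z)$.

Approximate the kernel of $M_\lambda$ uniformly by a degenerate kernel. This gives $a:\CC^l\to Y$ and $b:Y\to\CC^l$ such that $Q_z=M_z-ab$ has norm less than one near $\lambda$. With $a_z=(I-Q_z)^{-1}a$ and $B(z)=I-ba_z$ we obtain
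\[
I-M_z=(I-Q_z)(I-a_zb),\qquad \DD(z)=\det(I-Q_z)\det B(z)
\]
So $\det B$ and $\DD$ vanish to the same order at $\lambda$. This order is finite because $\CC_\alpha$ is connected and $\DD\not\equiv0$. The maps $q\mapsto bq$ and $v\mapsto a_zv$ are mutually inverse between the solutions of $(I-M_z)q\equiv0$ and of $B(z)v\equiv0$. Hence $\dim\ker(\lambda-A)^j=d_j(B)$ for all $j$, and the Jordan block sizes of $A$ are the partial multiplicities of $B$.

Finally, $(I-a_zb)^{-1}=I+a_zB(z)^{-1}b$ and \eqref{eq:res} show that $\lambda$ is a pole of $R(\cdot,A)$. Its order is the least $j$ at which $\ker(\lambda-A)^j$ stabilises \cite[Thm.~5.8-A]{Ta}.
\end{proof}

\subsection{Characteristic matrix and resolvent}
From now on $\overline\Omega=[-1,1]$. In this subsection we assume
\begin{itemize}
\item[($\mathrm H_{\mathrm s}$)] On each of the triangles $r\ge x$ and $r\le x$, every $J_{ij}(x,r)$ is a finite sum of products of a continuous function of $x$ and one of $r$, and every $\tau_{ij}(x,r)$ is the sum of a continuous function of $x$ and one of $r$.
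\end{itemize}
This covers exponential polynomials in $|x-r|$, a different propagation speed for each pair of populations, and spatially inhomogeneous steady states. Under ($\mathrm H_{\mathrm s}$) we can write
\[
M_z(x,r)=f_\pm(x)g_\pm(r)\qquad\text{for }\pm(r-x)\ge0
\]
with continuous matrices $f_\pm$ and $g_\pm$ of sizes $p\times N_\pm$ and $N_\pm\times p$ that are holomorphic in $z\in\CC_\alpha$. Put
\[
f=\begin{bmatrix}f_+&f_-\end{bmatrix},\qquad g=\begin{bmatrix}-g_+\\g_-\end{bmatrix},\qquad \Pi=\begin{bmatrix}I_{N_+}&0\end{bmatrix}
\]
Let $U$ solve $U'=gfU$ with $U(-1)=I$. We write $[B]_{11}=\Pi B\Pi^T$ and define the \emph{characteristic matrix} $E(z)=[U(1)]_{11}$.

For $q\in Y$ let $w(x)=\bigl(\int_x^1g_+q,\ \int_{-1}^xg_-q\bigr)$. Then $M_zq=fw$, and $w$ is the unique solution of
\begin{equation}\label{eq:bvp}
w'=gq,\qquad w(-1)=\Pi^Tv\ \text{ for some }v\in\CC^{N_+},\qquad \Pi w(1)=0
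\end{equation}

\begin{theorem}\label{thm:matrix}
Assume \textup{(H)} and \textup{($\mathrm H_{\mathrm s}$)}. Then $\DD=\det E$ on $\CC_\alpha$. At each zero $\lambda$ the Jordan block sizes of $A$ are the partial multiplicities of $E$, and the eigenvectors are $e^{\lambda\theta}fU\Pi^Tv$ with $0\ne v\in\ker E(\lambda)$. If $\DD(z)\ne0$, then
\begin{equation}\label{eq:inv}
(I-M_z)^{-1}y=y+fU\Bigl(\int_{-1}^xU^{-1}gy\,dr-\Pi^TE^{-1}\Pi U(1)\int_{-1}^1U^{-1}gy\,dr\Bigr)
\end{equation}
\end{theorem}
\begin{proof}
The equation $(I-M_z)q=y$ is equivalent to $q=y+fw$ together with \eqref{eq:bvp}. Variation of constants gives $w=U(\Pi^Tv+\int_{-1}^xU^{-1}gy)$, and the condition at $x=1$ reads
\[
E(z)v=-\Pi U(1)\int_{-1}^1U^{-1}gy\,dr
\]
This proves \eqref{eq:inv} when $E(z)$ is invertible. For $y=0$ the computation is also valid modulo $(z-\lambda)^j$. It shows that $v\mapsto fU\Pi^Tv$ is a bijection between the solutions of $Ev\equiv0$ and of $(I-M_z)q\equiv0$, so $d_j(E)=d_j(I-M_z)$.

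It remains to prove $\DD=\det E$. Replace $g$ by $tg$ with $t$ small. By \eqref{eq:inv},
\[
\mathcal R_t(x,r)=-f(x)U(x)\Pi^TE^{-1}\Pi U(1)U(r)^{-1}g(r)\qquad\text{for }r>x
\]
and by continuity for $r=x$. Since $\partial_tU(1)=U(1)\int_{-1}^1U^{-1}gfU\,dr$, the right-hand side of \eqref{eq:logder} equals $\tr(E^{-1}\partial_tE)=\partial_t\log\det E$. Both determinants are entire in $t$ and equal to one at $t=0$, so they coincide.
\end{proof}

\subsection{Explicit computations}\label{sec:explicit}
We turn to the model of \cite{GJKV}. Here $p=1$, $\tau(x,r)=\tau_0+|x-r|$ with $\tau_0\ge0$, and $J(x,r)=J(|x-r|)$ with
\begin{equation}\label{eq:exp}
J(d)=\sum_{i=1}^Nc_ie^{-\mu_id},\qquad c_i\in\CC\setminus\{0\},\quad\mu_i\in\CC\text{ distinct}
\end{equation}
Let $K_z$ be the operator with kernel $J(|x-r|)e^{-z|x-r|}$. Then $M_z=\eta K_z$, where $\eta=e^{-z\tau_0}/(z+\alpha)$. Put $k_i=z+\mu_i$ and $\KK=\diag(k_1,\dots,k_N,-k_1,\dots,-k_N)$, and define
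\[
\bc=(c_1,\dots,c_N,c_1,\dots,c_N)^T,\qquad\be=(-1,\dots,-1,1,\dots,1)^T,\qquad H=\KK+\eta\,\be\bc^T
\]
We may take $N_\pm=N$, $f=\eta\bc^Te^{x\KK}$ and $g=e^{-r\KK}\be$. Then $U(x)=e^{-x\KK}e^{(x+1)H}e^{-\KK}$, and Theorems \ref{thm:general} and \ref{thm:matrix} give

\begin{corollary}\label{cor:exp}
For every $z\ne-\alpha$,
\begin{equation}\label{eq:Dexp}
\DD(z)=e^{-2\sum_ik_i}\det[e^{2H(z)}]_{11}
\end{equation}
A number $\lambda\ne-\alpha$ is an eigenvalue if and only if the $N\times N$ matrix $[e^{2H(\lambda)}]_{11}$ is singular. The eigenvectors are $e^{\lambda\theta}\bc^Te^{(x+1)H}\Pi^Tv$ with $v\neq0$ in its kernel. In particular there are at most $N$ Jordan blocks.
\end{corollary}

The remaining point $-\alpha$ can also be decided. Define
\begin{equation}\label{eq:betaexp}
\beta_n(z)=2(-1)^{n-1}\sum_ic_ik_i^{2n-1}\qquad(n\ge1)
\end{equation}
and let $m_0$ be the least $n$ with $\beta_n(-\alpha)\ne0$, or $\infty$ if there is none.

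\begin{proposition}\label{prop:alpha}
If $m_0=\infty$, then $K_{-\alpha}$ has finite rank and $\ker(\alpha+A)$ has infinite dimension. If $m=m_0<\infty$, put $H_*=\KK-(-1)^m\beta_m^{-1}\be\bc^T\KK^{2m}$, evaluated at $z=-\alpha$. Then $\ker(\alpha+A)$ is isomorphic to
\[
\Bigl\{v\in\CC^N:\ [e^{2H_*}]_{11}v=0\ \text{ and }\ \sum_ic_ik_i^jv_i=0\ \text{ for }0\le j<2m\Bigr\}
\]
\end{proposition}
\begin{proof}
We have to solve $K_{-\alpha}q=0$. If $m_0=\infty$, the entire function $J(d)e^{\alpha d}$ is even. The kernel of $K_{-\alpha}$ is then $\sum_ic_ie^{-k_i(x-r)}$, which is degenerate.

Otherwise let $u=e^{x\KK}w$ with $w$ from \eqref{eq:bvp}. Then $u'=\KK u+\be q$ and $K_{-\alpha}q=\bc^Tu$. The number $\bc^T\KK^j\be$ vanishes for $j<2m-1$ and equals $(-1)^m\beta_m$ for $j=2m-1$. So $y_j=\bc^T\KK^ju$ satisfies $y_j'=y_{j+1}$ for $j<2m-1$ and $y_{2m-1}'=y_{2m}+(-1)^m\beta_mq$. Thus $y_0\equiv0$ if and only if $y_j(-1)=0$ for $j<2m$ and $q=-(-1)^m\beta_m^{-1}y_{2m}$. In that case $u'=H_*u$, and the isomorphism is $q\mapsto v=\Pi u(-1)$.
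\end{proof}

\subsection{Multiplicities}
The characteristic polynomial of $H$ is
\begin{equation}\label{eq:P}
P(s)=\prod_i(s^2-k_i^2)\Bigl(1-\eta\sum_i\frac{2c_ik_i}{k_i^2-s^2}\Bigr)
\end{equation}
which is $2\eta$ times the polynomial $\mathcal P$ of \cite{GJKV}. We denote its roots by $\pm\rho_1,\dots,\pm\rho_N$. We call $z\ne-\alpha$ \emph{regular} if these $2N$ roots are distinct and the $2N$ numbers $\pm k_j$ are distinct. At such a point \eqref{eq:P} shows that $P(\pm k_j)\neq0$. Moreover, $k_j=0$ would make $0$ a multiple root. Regularity is therefore equivalent to the three conditions in \cite{GJKV}, namely distinct $k_j^2$, distinct roots and $k_j\ne\pm\rho_i$.

The matrices $T$ and $S$ of \cite{GJKV} have one column for each root $s$. These columns are, respectively,
\[
\Bigl(\bigl[\tfrac1{k_j-s}\bigr]_{j=1}^N,\ \bigl[\tfrac1{k_j+s}\bigr]_{j=1}^N\Bigr)\qquad\text{and}\qquad\Bigl(\bigl[\tfrac{e^s}{k_j-s}\bigr]_{j=1}^N,\ \bigl[\tfrac{e^{-s}}{k_j+s}\bigr]_{j=1}^N\Bigr)
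\]
The first is $(s-\KK)^{-1}\be$, an eigenvector of $H$ for the eigenvalue $s$. Hence $HT=T\diag(s)$, and
\begin{equation}\label{eq:ST}
S=\begin{bmatrix}[e^{2H}]_{11}&*\\0&I\end{bmatrix}T\diag(e^{-s}),\qquad \det S=e^{2\sum_ik_i}\,\DD\,\det T
\end{equation}
At a regular point $T$ is invertible, since its columns are eigenvectors for distinct eigenvalues, and the roots can be labelled holomorphically nearby. Together with Theorem \ref{thm:general} and Corollary \ref{cor:exp} this proves the following.

\begin{theorem}\label{thm:mult}
Let $\lambda$ be a regular root of $\det S$ of order $o(\lambda)$, and let $\pi(\lambda)$ be its order as a pole of $R(\cdot,A)$. Then $o(\lambda)$ is the algebraic multiplicity of $\lambda$, the geometric multiplicity is $\dim\ker S(\lambda)$, and
\[
\pi(\lambda)\le o(\lambda)\le N\pi(\lambda)
\]
We have $o(\lambda)=\pi(\lambda)$ if and only if $\dim\ker S(\lambda)=1$. This always holds for $N=1$.
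\end{theorem}

\begin{remark}
In particular $\lambda$ is a simple eigenvalue exactly when it is a simple root, which is the test needed for bifurcation analysis. The invertibility of $T$, assumed in \cite[\S3.4]{GJKV}, is automatic. The false roots with $\rho_1=\rho_2$ found in \cite[\S5.2]{GJKV} come from the factor $\det T$ in \eqref{eq:ST}.\END
\end{remark}

The factor $N$ cannot be improved, even for real connectivities.

\begin{theorem}\label{thm:counter}
Let $N\ge2$, $\alpha>0$ and $0<\mu_1<\dots<\mu_N$. There exist real $c_i\neq0$ such that, for all but at most $N$ values of $\tau_0\ge0$, the point $\lambda=0$ is a regular root of $\det S$ of order $N$ and a simple pole of $R(\cdot,A)$.
\end{theorem}
\begin{proof}
Put $\kappa(s)=\prod_i(s+\mu_i)$. For real $\xi$ and $s=\mathrm i\xi$,
\[
e^s\kappa(s)+e^{-s}\kappa(-s)=2|\kappa(s)|\cos\Bigl(\xi+\sum_i\arctan(\xi/\mu_i)\Bigr)
\]
Choose distinct positive zeros $\xi_1,\dots,\xi_N$ of this function and set
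\[
c_i=\frac{\alpha\prod_l(\mu_i^2+\xi_l^2)}{2\mu_i\prod_{l\ne i}(\mu_i^2-\mu_l^2)}
\]
At $z=0$ we have $k_i=\mu_i$ and $\eta=1/\alpha$, so partial fractions give $P(s)=\prod_l(s^2+\xi_l^2)$. Thus $0$ is regular.

For a polynomial $a$ of degree less than $N$ and each root $s$ of $P$ define
\[
\gamma_s=\frac{a(s)e^{-s}\kappa(-s)}{P'(s)}=-\frac{a(s)e^{s}\kappa(s)}{P'(s)}
\]
Using the first expression in the upper rows and the second in the lower rows, every component of $S(0)\gamma$ takes the form $\sum_sb(s)/P'(s)$ with a polynomial $b$ of degree at most $2N-2$. Such a sum vanishes by the residue theorem. The map $a\mapsto\gamma$ is injective, so the geometric multiplicity is at least $N$, and hence exactly $N$.

The space $Y_0=\ker\Delta(0)=\ker(\alpha-K_0)$ does not depend on $\tau_0$. A Jordan block of size two or more would give $0\ne q_0\in Y_0$ and $q_1\in Y$ with $\Delta(0)q_1+\Delta'(0)q_0=0$. Here $\Delta'(0)q_0=(1+\alpha\tau_0)q_0-K_0'q_0$, where $K_0'=\partial_zK_z|_{z=0}$. Since $\Delta(0)$ is symmetric in $L^2$, this vector is orthogonal to $Y_0$. So $1+\alpha\tau_0$ is an eigenvalue of the compression of $K_0'$ to $Y_0$, which happens for at most $N$ values of $\tau_0$. For all other values there are $N$ blocks of size one.
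\end{proof}

\section{Distribution of the eigenvalues}\label{sec:distr}
We keep $p=1$, $\tau=\tau_0+|x-r|$ and the notation $K_z$, $\eta$, but now allow any $J\in C^\infty([0,2];\CC)$. Eigenvalues are counted with algebraic multiplicity, so by Theorem \ref{thm:general} we are counting zeros of $\DD$. Constants $C$ may change from line to line.

Put $j_z(d)=J(d)e^{-zd}$ and define the polynomials
\[
\beta_n(z)=2(-1)^nj_z^{(2n-1)}(0)\qquad(n\ge1)
\]
This extends \eqref{eq:betaexp}, and we define $m_0$ as before. Let $m_\infty$ be the least $n$ with $\beta_n\not\equiv0$. It is finite unless $J$ vanishes to infinite order at $0$, so it is always finite for \eqref{eq:exp}. For $m=m_\infty$,
\[
\beta_m(z)=2(-1)^m\bigl(J^{(2m-1)}(0)-(2m-1)J^{(2m-2)}(0)\,z\bigr)
\]
Near $-\alpha$ we take $m=m_0$, and near infinity we take $m=m_\infty$. In both cases, provided $m<\infty$, we set
\[
G(z)=\eta(z)\beta_m(z),\qquad\psi(g)=\sum_{\xi^{2m}=g}|\IM\xi|\quad(g\in\CC)
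\]
The function $\psi$ is subharmonic, and harmonic off $[0,\infty)$. Near a positive $g$ it is $2|\IM g^{1/2m}|$ plus a harmonic function. Hence its Riesz measure gives $[g_1,g_2]\subset(0,\infty)$ the mass
\begin{equation}\label{eq:riesz}
\tfrac2\pi\bigl(g_2^{1/2m}-g_1^{1/2m}\bigr)
\end{equation}
The mean of $\psi$ over $|g|=r$ is $\frac{4m}\pi r^{1/2m}$. Our strategy is to show that $\log|\DD|$ is close to $\psi(G)$.

\subsection{Preliminaries}
We need two standard facts from potential theory.

\begin{lemma}\label{lem:pot}
Let $Z\subset\CC$ be a bounded domain and let $Z'\subset Z$ be compact.
\begin{itemize}
\item[(i)] Let $u\ge0$ be superharmonic on $Z$. Its Riesz mass in $Z'$ is at most $C\inf_{Z'}u$. If $\mu$ is a probability measure on $Z'$ with $\int\log^+|w-\zeta|^{-1}d\mu(w)\le C_0$ for all $\zeta$, then $\int u\,d\mu\le C\inf_{Z'}u$. Here $C$ depends only on $Z$, $Z'$ and $C_0$.
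\item[(ii)] If subharmonic functions on $Z$ are locally uniformly bounded above and converge locally in measure to a continuous function, then their Riesz measures converge vaguely to that of the limit.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), the Riesz decomposition \cite{Ra} reduces the claim to positive harmonic functions and to Green functions with pole $\zeta$. Harnack's inequality covers the former, and also the latter when $\zeta$ lies outside a fixed connected compact neighbourhood of $Z'$. For the other $\zeta$, the Green function lies between $1/C$ and $C+\log^+|w-\zeta|^{-1}$ on $Z'$. For (ii), the compactness theorem \cite[Thm.~4.1.9]{Ho} upgrades the convergence to $L^1_{\mathrm{loc}}$.
\end{proof}

For a trace class operator $B$ on $L^2(-1,1)$ with singular values $s_\nu$ put $\ld B=\sum_\nu\log(1+s_\nu)$. Then $\log|\det(I+B)|\le\ld B$, and $\ld(B_1+B_2)\le\ld B_1+\ld B_2$ by \cite{SS}. Also $\ld(B_1B)\le\max(1,\|B_1\|)\ld B$, and $s_\nu\le a\nu^{-2n}$ for all $\nu$ implies $\ld B\le C_na^{1/2n}$.

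Let $\Lambda$ be the operator that annihilates constants and multiplies $e^{\mathrm i\pi\nu x}$ by $(\pi\nu)^{-2}$ for integers $\nu\ne0$.

\begin{lemma}\label{lem:approx}
The operator $K_z$ is of trace class, and the following estimates hold.
\begin{itemize}
\item[(i)] If $m=m_0<\infty$, then $\ld(M_z-G\Lambda^m)=O(|G|^{1/(2m+2)})$ as $z\to-\alpha$.
\item[(ii)] If $m=m_\infty<\infty$ and $c>0$, then for large $|z|$ and all $g\in\CC$,
\[
\ld\bigl(gK_z/\beta_m(z)-g\Lambda^m\bigr)\le C\bigl(|g|+e^{c|z|}\bigr)^{1/(2m+1)}
\]
\end{itemize}
\end{lemma}
\begin{proof}
The kernel of $\Lambda^n$ is $b_n(|x-r|)$, where $b_n(d)=\sum_{\nu\ge1}(\pi\nu)^{-2n}\cos\pi\nu d$. On $[0,2]$ we have $b_1=\frac16-\frac d2+\frac{d^2}4$, and $b_n''=-b_{n-1}$, $b_n'(0)=0$ for $n\ge2$. So the only non-zero odd derivative of $b_n$ at $0$ is $b_n^{(2n-1)}(0)=(-1)^n/2$. Consequently the even extension of $j_z-\sum_{n\le l}\beta_nb_n$ lies in $C^{2l}[-2,2]$. By Jackson's theorem it is within $C_l\|j_z\|_{C^{2l}}\nu^{-2l}$ of a polynomial of degree less than $\nu$. As a function of $x-r$, such a polynomial is a kernel of rank at most $\nu$. Therefore
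\begin{equation}\label{eq:expand}
K_z=\sum_{n=1}^l\beta_n(z)\Lambda^n+B_l(z),\qquad s_\nu(B_l(z))\le C_l\|j_z\|_{C^{2l}}\,\nu^{-2l}
\end{equation}
For (i) take $l=m+1$, and note that $\eta\beta_n$ is bounded for $n<m$ while $\eta=O(|G|)$.

For (ii) put $g_*=|g|+e^{c|z|}$ and take $l\ge(m+1)(1+2/c)$. We have $\beta_n=0$ for $n<m$, $|\beta_m|\ge1/C$, $|\beta_n|\le C|z|^{2n}$ and $\|j_z\|_{C^{2l}}\le C|z|^{2l}e^{2|z|}$. So each remaining term of \eqref{eq:expand} contributes at most $C|z|g_*^{1/(2m+2)}$. Now use $|z|\le c^{-1}\log g_*$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $M$ be of trace class, $g\in\CC$, $\delta>0$ and $e=\ld(M-g\Lambda^m)$. Then
\begin{align}
\log|\det(I-M)|&\le C|g|^{1/2m}+e\label{eq:U1}\\
\log|\det(I-M)|&\le\psi(g)+C_\delta\,e&&\text{if }|\arg g|\ge\delta\label{eq:U2}\\
\log|\det(I-M)|&\ge\psi(g)-C\log|g|-e&&\text{if }M^*=-M,\ g\in\mathrm i\RR,\ |g|\ge2\label{eq:U3}
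\end{align}
\end{lemma}
\begin{proof}
The first estimate follows from the subadditivity of $\ld$. Euler's product gives
\[
|\det(I-g\Lambda^m)|=\prod_{\xi^{2m}=g}\Bigl|\frac{\sin\xi}{\xi}\Bigr|
\]
This is at most $e^{\psi(g)}$, and in the situation of \eqref{eq:U3} it is at least $|g|^{-C}e^{\psi(g)}$. For \eqref{eq:U2} factor $I-g\Lambda^m$ out of $I-M$ and use $\|(I-g\Lambda^m)^{-1}\|\le C_\delta$. For \eqref{eq:U3} factor $I-M$ out of $I-g\Lambda^m$ and use $\|(I-M)^{-1}\|\le1$.
\end{proof}

\subsection{Asymptotics of the determinant}
Put $\Sigma_a=\{z:\RE z\le-a|z|\}$. For $\tau_0>0$ and $m=m_\infty<\infty$ we consider the property
\begin{itemize}
\item[(L)] As $z\to\infty$ in $\Sigma_{1/2}$, the functions $w\mapsto|G(z)|^{-1/2m}\bigl(\log|\DD(z+w)|-\psi(G(z+w))\bigr)$ tend to zero locally in measure on $\CC$.
\end{itemize}
Since
\begin{equation}\label{eq:shift}
G(z+w)/G(z)\to e^{-\tau_0w}\qquad\text{as }z\to\infty,\text{ locally uniformly in }w
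\end{equation}
the points $w$ of a fixed disk with $|\arg G(z+w)|<\delta$ have area $O(\delta)$ for large $|z|$. So it suffices to verify (L) on $\{|\arg G|\ge\delta\}$ for each $\delta>0$.

The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:exp}
Let $J$ be any sum of exponentials \eqref{eq:exp}.
\begin{itemize}
\item[(i)] If $m=m_0<\infty$ and $\delta>0$, then $\log|\DD|=\psi(G)+o(|G|^{1/2m})$ as $z\to-\alpha$, uniformly on $\{|\arg G|\ge\delta\}$.
\item[(ii)] If $\tau_0>0$, then \textup{(L)} holds.
\item[(iii)] If $\tau_0=0$, then $\log|\DD(z)|\le C|z|$ for large $|z|$. For $\RE w\ne0$ we have $R^{-1}\log|\DD(Rw)|\to4N\max(0,-\RE w)$ as $R\to\infty$.
\end{itemize}
\end{proposition}

For a general connectivity we let the gain of the activation function vary. This replaces $J$ by $\gamma J$ with $\gamma>0$.

\begin{proposition}\label{prop:smooth}
Let $J\in C^\infty[0,2]$ be real, with $m=m_\infty<\infty$, and let $\tau_0>0$. Then \textup{(L)} holds for $\gamma J$ for all $\gamma>0$ outside a set of logarithmic capacity zero.
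\end{proposition}
\begin{proof}
Put $\mathcal F(z,g)=\det(I-gK_z/\beta_m(z))$. The determinant belonging to $\gamma J$ is $\mathcal F(z,\gamma G(z))$. Consider the unit lattice squares $Q$ that meet $\Sigma_{1/3}$ and lie far from the origin. For each of them pick $z_Q\in Q\cap\Sigma_{1/3}$ and write $R=|z_Q|$ and $g_Q=|G(z_Q)|$, so that $g_Q\ge e^{\tau_0R/4}$. For $0<\delta\le1$ define
\[
I_{Q,\delta}(\gamma)=g_Q^{-1/2m}\int_{Q\cap\{|\arg G|\ge\delta\}}\Bigl|\log|\mathcal F(z,\gamma G(z))|-\psi(\gamma G(z))\Bigr|\,d^2z
\]
If $\sum_QI_{Q,\delta}(\gamma)<\infty$ for $\delta=1,\frac12,\frac13,\dots$, then (L) holds for $\gamma J$. Suppose that for one such $\delta$ the sum diverges on a set of positive capacity. This Borel set then carries a probability measure $\mu$ with compact support in $(0,\infty)$ and bounded logarithmic potential \cite{Ra}. We obtain a contradiction by showing that $\sum_Q\int I_{Q,\delta}\,d\mu<\infty$.

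Choose $a>2$, independent of $Q$, such that $2/a\le|\gamma G(z)|/g_Q\le a/2$ for $z\in Q$ and $\gamma\in\operatorname{supp}\mu$. Put $e_Q=g_Q^{1/(2m+1)}$ and consider the domains
\[
Z_1=\{R/2<|z|<2R\},\qquad Z_2=\{1/a<|g|/g_Q<a,\ |\arg g|>\delta/2\}
\]
By \eqref{eq:U2} and Lemma \ref{lem:approx}(ii) with $c=\tau_0/8$, there is a constant $C_1$ such that
\[
u(z,g)=\psi(g)+C_1e_Q-\log|\mathcal F(z,g)|\ge0\qquad\text{on }Z_1\times Z_2
\]
In each variable, $u$ is superharmonic or identically $+\infty$. Since $J$ is real, $K_R/\beta_m(R)$ is self-adjoint, and \eqref{eq:U3} gives $u(R,\mathrm ig_Q)\le Ce_Q$.

After rescaling, $Z_1$ and $Z_2$ do not depend on $Q$. We apply Lemma \ref{lem:pot}(i) on $Z_1$ with area measure on $\{2R/3\le|z|\le3R/2\}$, and on $Z_2$ with the image of $\mu$ under $\gamma\mapsto\gamma G(z)$. This yields
\[
\int_Qu(z,\mathrm ig_Q)\,d^2z\le CR^2e_Q,\qquad\int u(z,\gamma G(z))\,d\mu(\gamma)\le Cu(z,\mathrm ig_Q)
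\]
the latter for $z\in Q$ with $|\arg G(z)|\ge\delta$. The integrand in $I_{Q,\delta}$ is at most $u(z,\gamma G(z))+C_1e_Q$. Hence $\int I_{Q,\delta}\,d\mu\le CR^2e_Qg_Q^{-1/2m}$, which decays exponentially in $R$ and is summable over $Q$.
\end{proof}

\subsection{Accumulation at the essential spectrum}
List the eigenvalues with $0<|\lambda+\alpha|\le1$ as $\lambda_1,\lambda_2,\dots$ by decreasing distance to $-\alpha$.

\begin{theorem}\label{thm:acc}
Let $m=m_0<\infty$ and $b=e^{\alpha\tau_0}\beta_m(-\alpha)$.
\begin{itemize}
\item[(i)] If $J$ is a sum of exponentials, the list is infinite and $\lambda_n+\alpha\sim b\,(\pi n/2)^{-2m}$.
\item[(ii)] If $J\in C^\infty[0,2]$ is real, the list is infinite and $|\lambda_n+\alpha|\sim|b|\,(\pi n/2)^{-2m}$.
\end{itemize}
If $J$ is a sum of exponentials and $m_0=\infty$, then $-\alpha$ is isolated in $\sigma(A)$.
\end{theorem}
\begin{proof}
Let $n_0(t)$ count the eigenvalues with $t<|\lambda+\alpha|\le1$. The asymptotics of the moduli are equivalent to
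\begin{equation}\label{eq:n0}
n_0(t)\sim\tfrac2\pi(|b|/t)^{1/2m}\qquad(t\downarrow0)
\end{equation}
Note that $G(z)\sim b/(z+\alpha)$.

(i) By \eqref{eq:U1} and Lemma \ref{lem:approx}(i), the functions $t^{1/2m}\log|\DD(-\alpha+tw)|$ are locally uniformly bounded above on $w\neq0$. By Proposition \ref{prop:exp}(i) they converge almost everywhere to $\psi(b/w)$. Lemma \ref{lem:pot}(ii) and \eqref{eq:riesz} give
\[
n_0(t/2)-n_0(t)\sim\tfrac2\pi(2^{1/2m}-1)(|b|/t)^{1/2m}
\]
Summing over dyadic annuli proves \eqref{eq:n0}. Proposition \ref{prop:exp}(i) also shows that $\arg G(\lambda_n)\to0$, which determines the argument of $\lambda_n+\alpha$.

(ii) Apply Jensen's formula on an annulus. Use \eqref{eq:U2} where $|\arg G|\ge\delta$ and \eqref{eq:U1} elsewhere, and let $\delta\downarrow0$. By Lemma \ref{lem:approx}(i) this gives
\begin{equation}\label{eq:jensen}
\int_t^1n_0(s)\,\frac{ds}s\le(1+o(1))\,\frac{4m}\pi(|b|/t)^{1/2m}
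\end{equation}
For a lower bound take $z=-\alpha+t\operatorname{sgn}b$ with $t$ small. Then $G>0$ and $M_z$ is self-adjoint. Let $\iota(t)$ be the number of its eigenvalues above $1$. By Lemma \ref{lem:approx}(i), only $o(G^{1/2m})$ singular values of $M_z-G\Lambda^m$ exceed a fixed $\delta>0$. Weyl's inequality therefore gives
\[
\iota(t)\ge\tfrac2\pi\bigl(G/(1+\delta)\bigr)^{1/2m}-o(G^{1/2m})
\]
The function $\iota$ can only jump at a zero of $\DD$, and then by at most the geometric multiplicity. So $n_0(t)\ge\iota(t)-C$, and $n_0$ is asymptotically at least the right-hand side of \eqref{eq:n0}. It follows that \eqref{eq:jensen} is an asymptotic equality. Since $n_0$ is monotone, \eqref{eq:n0} follows by comparing the integrals at $t$ and $(1\pm\delta)t$.

Finally let $m_0=\infty$, so that $K_{-\alpha}$ has finite rank by Proposition \ref{prop:alpha}. The expansion \eqref{eq:expand} with $l=1$, applied to $j_z-j_{-\alpha}$, shows that $\eta(K_z-K_{-\alpha})$ is bounded in trace norm near $-\alpha$. Hence $\log|\DD|\le\ld M_z=O(\log|\eta|)$. So $\DD$ is meromorphic at $-\alpha$ and its zeros do not accumulate there.
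\end{proof}

\subsection{Large eigenvalues}
Let $n_\infty(R)$ count the eigenvalues with $|\lambda+\alpha|>1$ and $|\lambda|\le R$.

\begin{theorem}\label{thm:inf}
Let $J\in C^\infty[0,2]$ with $m=m_\infty<\infty$. For $\tau_0>0$ put
\[
W_J(R)=\frac{2\sqrt{m\tau_0R}}{\pi^{3/2}}\,\Bigl|\frac{\beta_m(-R)}R\Bigr|^{1/2m}e^{\tau_0R/2m}
\]
\begin{itemize}
\item[(i)] If $\tau_0>0$, then $n_\infty(R)=O(W_J(R))$.
\item[(ii)] If $\tau_0>0$ and $J$ is a sum of exponentials, then $n_\infty(R)\sim W_J(R)$.
\item[(iii)] If $\tau_0>0$ and $J$ is real, then the connectivity $\gamma J$ satisfies $n_\infty(R)\sim W_{\gamma J}(R)$ for all $\gamma>0$ outside a set of logarithmic capacity zero.
\item[(iv)] If $\tau_0=0$ and $J$ is a sum of $N$ exponentials, then $n_\infty(R)\sim4NR/\pi$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\tau_0>0$, and write $\omega=\tau_0/2m$ and $\xi_R=|G(-R)|^{1/2m}$. Then $\xi_R\ge C^{-1}R^{-1/2m}e^{\omega R}$. By \eqref{eq:U1} and Lemma \ref{lem:approx}(ii), for large $|z|$,
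\begin{equation}\label{eq:crude}
\log|\DD(z)|\le C\bigl(|G(z)|+e^{\tau_0|z|/8}\bigr)^{1/2m}
\end{equation}
On $z=Re^{\mathrm i\theta}$ we have $|G|^{1/2m}\le C\xi_Re^{-\omega R(1+\cos\theta)}$. So the mean of $\log|\DD|$ over this circle is at most $C\xi_RR^{-1/2}$. Jensen's formula at radius $R+1$ proves (i).

By Propositions \ref{prop:exp} and \ref{prop:smooth}, statements (ii) and (iii) follow if we show that (L) implies $n_\infty\sim W_J$. So assume (L). Let $z\to\infty$ in $\Sigma_{1/2}$ along a sequence on which $G(z)/|G(z)|\to\zeta$. By \eqref{eq:shift}, \eqref{eq:crude} and Lemma \ref{lem:pot}(ii), the counting measure of the zeros of $\DD(z+\cdot)$, divided by $|G(z)|^{1/2m}$, converges vaguely to the Riesz measure of $\psi(\zeta e^{-\tau_0w})$. Every sequence has such a subsequence. Hence a unit square that meets $\Sigma_{1/2}$ at a distant point $z$ contains $O(|G(z)|^{1/2m})$ zeros.

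Consider the points $z=-R+\mathrm it$ with $t=O(\sqrt R)$ and $G(-R)e^{-\mathrm i\tau_0t}>0$. They are spaced $2\pi/\tau_0$ apart, and $G(z)/|G(-R)|\to1$ uniformly. By \eqref{eq:riesz}, each rectangle $z+\{x_1\le\RE w<x_2,\ |\IM w|\le\pi/\tau_0\}$ contains
\[
\tfrac2\pi\bigl(e^{-\omega x_1}-e^{-\omega x_2}+o(1)\bigr)\xi_R
\]
zeros, uniformly in $t$. Now use the coordinates $\lambda=-R+x+\mathrm iy\sqrt R$. Adding up the rectangles, we see that the counting measure of the zeros, divided by $\xi_R\sqrt R$, converges vaguely to $\pi^{-2}\tau_0\omega e^{-\omega x}\,dx\,dy$. The disk $|\lambda|\le R$ becomes $y^2\le2x-x^2/R$, and
\[
\frac{\tau_0\omega}{\pi^2}\int_0^\infty2\sqrt{2x}\,e^{-\omega x}\,dx=\frac{2\sqrt{m\tau_0}}{\pi^{3/2}}
\]
This is the constant in $W_J$. It remains to show that no mass escapes to $x=\infty$.

For $1\le l\le R/2$ the part $l\le x<l+1$ of the disk is covered by $O(\sqrt{lR})$ unit squares, each with $O(\xi_Re^{-\omega l})$ zeros. So the range $l_0\le x\le R/2$ contributes at most $C\xi_R\sqrt R\sum_{l\ge l_0}\sqrt l\,e^{-\omega l}$, which is negligible for large $l_0$. The zeros in $\Sigma_{1/2}$ with $x>R/2$ number $O(R^2e^{\omega R/2})$. For the zeros outside $\Sigma_{1/2}$ we use
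\[
Z=\{r/4<|z|<2r,\ \RE z>-3r/4\},\qquad Z'=\{r/2\le|z|\le r,\ \RE z\ge-r/2\}
\]
By \eqref{eq:crude} we have $\log|\DD|\le Ce^{3\omega r/4}$ on $Z$, while $\DD(r)\to1$. Lemma \ref{lem:pot}(i), applied after rescaling to $Ce^{3\omega r/4}-\log|\DD|$, shows that $Z'$ contains $O(e^{3\omega r/4})$ zeros. Summing over $r=R,R/2,\dots$ gives $O(e^{3\omega R/4})$. Both contributions are $o(\xi_R)$, which completes the proof of (ii) and (iii).

For (iv), the Riesz measure of $4N\max(0,-\RE w)$ is $2N/\pi$ times length on the imaginary axis. Proposition \ref{prop:exp}(iii) and Lemma \ref{lem:pot}(ii) give $n_\infty(R)-n_\infty(R/2)\sim2NR/\pi$, and we sum over dyadic annuli.
\end{proof}

\begin{remark}
If $J(0)\ne0$, then $m_\infty=1$ and $W_J$ is asymptotic to \eqref{eq:headline}. The example in \cite[\S5.2]{GJKV} has $\alpha=\tau_0=1$, $(c_1,c_2)=(-5,2)$ and $(\mu_1,\mu_2)=(2,0)$. For it we obtain
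\[
\lambda_n+1\sim-\frac{56e}{\pi^2n^2},\qquad n_\infty(R)\sim\sqrt{24R/\pi^3}\,e^{R/2}
\]
The first formula proves the accumulation from the left that was observed there.\END
\end{remark}

\section{Discussion}\label{sec:disc}
For sums of exponentials on an interval, the results above need no genericity assumption. Every spectral point is described by a finite matrix, multiplicities away from $-\alpha$ can be read off from it, and the leading asymptotics are known at both possible points of accumulation. At a Hopf point the simplicity of a critical eigenvalue is just the condition $\DD'(\lambda)\neq0$.

The two kinds of delay act very differently on the large eigenvalues. With propagation delays alone the count is linear and reveals the number of exponentials. With a synaptic delay it is exponential, and its leading term depends on the connectivity only through the first non-vanishing derivative at distance zero.

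For general smooth connectivities, such as the Mexican hat, the picture is not complete. The exceptional set of gains in Theorem \ref{thm:inf}(iii) has Hausdorff dimension zero, but we have not proved that it is empty. For such connectivities we also leave open the count for $\tau_0=0$. In higher dimensions and for inhomogeneous steady states Theorem \ref{thm:general} applies, but we have no asymptotic laws.

\appendix
\section{Proof of Proposition \ref{prop:exp}}\label{app}
The idea is to expand \eqref{eq:Dexp} in exponentials of the roots of $P$ and to find the dominant term. The difficulty is that its coefficient might vanish identically. We rule this out by analytic continuation to $z=+\infty$.

\subsection*{Expansion at regular points}
Put $\kappa(s)=\prod_j(s+k_j)$. For a set $\II$ of roots of $P$ write $s_\II=\sum_{s\in\II}s$. Let $z$ be regular, and attach an indeterminate $x_s$ to each root. The Cauchy--Binet formula gives
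\[
\det[T\diag(x_s)T^{-1}]_{11}=\sum_{|\II|=N}w_\II\prod_{s\in\II}x_s
\]
By Jacobi's identity, $w_\II$ equals, up to sign, the minor of $T$ in the upper rows and the columns $\II$, times the complementary minor, divided by $\det T$. All three are Cauchy determinants up to sign. Evaluating them we find
\begin{equation}\label{eq:day}
\DD=\sum_{|\II|=N}\Theta_\II,\qquad\Theta_\II=w_\II\,e^{2s_\II-2\sum_ik_i},\qquad
w_\II=\pm\frac{\prod_{s\in\II}\kappa(s)\prod_{t\notin\II}\kappa(-t)}{\prod_{i,j}(k_i+k_j)\prod_{s\in\II,\,t\notin\II}(s-t)}
\end{equation}

Suppose that $|z|\to\infty$ and $\eta\to0$. Rouch\'e's theorem applied to \eqref{eq:P} gives $\rho_i=k_i-\eta c_i(1+o(1))$. So $z$ is regular, $|\kappa(\rho_i)|\asymp|z|^N$ and $|\kappa(-\rho_i)|\asymp|\eta|$. Let $\II$ contain exactly $j$ of the roots $-\rho_i$. Then the numerator of $w_\II$ has size $|\eta|^{2j}|z|^{2N(N-j)}$ and the denominator has size $|z|^{N^2+(N-j)^2+j^2}$. Therefore
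\begin{equation}\label{eq:size}
|\Theta_\II|\asymp|\eta|^{2j}|z|^{-2j^2}e^{-4j\RE z}
\end{equation}
If $\tau_0=0$, this holds as $z\to\infty$ in any direction. On rays in the open right half-plane the single term with $j=0$ dominates, and on rays in the open left half-plane the single term with $j=N$ does. This proves (iii).

For every $\tau_0\ge0$, \eqref{eq:size} holds as $z\to+\infty$ along the real axis. In particular regular points exist. Regularity is the non-vanishing of a holomorphic function, so the regular points form a connected set with discrete complement in $\CC_\alpha$.

\subsection*{Fast and slow roots}
We treat (i) and (ii) together. In case (i) let $z\to-\alpha$ and put $r=1$. In case (ii) let $z\to\infty$ in $\Sigma_{1/4}$ and put $r=|z|^{2N}$. In both cases $|G|\to\infty$, $\eta=O(|G|)$, and $r=o(|G|^\epsilon)$ for every $\epsilon>0$. For large $s$,
\[
\sum_i\frac{2c_ik_i}{k_i^2-s^2}=\sum_{n\ge1}(-1)^n\beta_ns^{-2n}
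\]
The left-hand side has a denominator of degree $2N$, so $m\le N$. Write $P(s)=s^{2N}+\sum_{n=1}^Np_ns^{2N-2n}$. From \eqref{eq:P} and the definition of $m$ we get
\[
p_n=O(r)\quad(n<m),\qquad p_m=-(-1)^mG+O(r),\qquad p_n=O(r|G|)\quad(n>m)
\]
Rescaling $s$ by $|G|^{1/2m}$ shows that $P$ has $2m$ simple \emph{fast} roots $s=\mathrm i\xi(1+o(1))$, one for each solution of $\xi^{2m}=G$. On the circle $|s|=C_0r$, with $C_0$ large, the term $p_ms^{2N-2m}$ dominates. So the other $2N-2m$ roots, the \emph{slow} ones, lie inside this circle.

Let $P_s$ be the spectral projection of $H$ for a fast root $s$, and let $P_0$ be the one for all slow roots together. Since each $P_s$ has rank one,
\[
e^{-2\sum_ik_i}\det\Bigl[\sum_{s\text{ fast}}x_sP_s+e^{2H}P_0\Bigr]_{11}=\sum_\II a_\II\prod_{s\in\II}x_s,\qquad\DD=\sum_\II a_\II e^{2s_\II}
\]
where $\II$ now runs over sets of fast roots. Write $P_s$ and $e^{2H}P_0$ as Cauchy integrals over the circle of radius $1$ around $s$ and the circle of radius $C_0r+1$ around $0$. On these circles $|P|\ge1$, so by Cramer's rule the resolvent of $H$ is $O(|G|^C)$. Hence
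\begin{equation}\label{eq:abound}
\log|a_\II|\le C(r+\log|G|)
\end{equation}
In case (i) the fast roots and the $a_\II$ are holomorphic in $t$, where $z=-\alpha+t^{2m}$ and $t\neq0$ is small. In case (ii) they are holomorphic in the interior of $\Sigma_{1/4}$ for large $|z|$, which is a simply connected region.

\subsection*{The dominant coefficient}
Call $\II$ \emph{balanced} if it contains exactly one root from each fast pair $\pm s$. We claim that $a_\II\not\equiv0$ for balanced $\II$. At regular points,
\[
a_\II e^{2s_\II}=\sum_{\II'}\Theta_{\II\cup\II'}
\]
where $\II'$ runs over the sets of $N-m$ slow roots. Suppose that this sum vanishes identically. Continue all roots analytically along a path of regular points to large positive $z$. The sum remains zero, and opposite roots remain opposite. So the slow roots become $\pm\rho_i$ for some $N-m$ indices $i$. Exactly one choice of $\II'$ contains none of the $-\rho_i$. By \eqref{eq:size} its term is non-zero and dominates all others as $z\to+\infty$. This contradiction proves the claim.

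Now let $|\arg G|\ge\delta$. Then every fast root has $|\RE s|\ge|G|^{1/2m}/C_\delta$. The set $\II_+$ of fast roots with positive real part is balanced, and $2\RE s_{\II_+}=\psi(G)+o(|G|^{1/2m})$. For every other $\II$, the number $\RE s_\II$ is smaller by at least $|G|^{1/2m}/C_\delta$. In view of \eqref{eq:abound},
\begin{equation}\label{eq:dom}
\log|\DD|=\psi(G)+o(|G|^{1/2m})\qquad\text{wherever }\log|a_{\II_+}|\ge-|G|^{1/4m}
\end{equation}

In case (i), \eqref{eq:abound} shows that $a_\II$ is meromorphic at $t=0$. For balanced $\II$ the claim then gives $\log|a_\II|=O(\log|G|)$, and \eqref{eq:dom} proves (i).

In case (ii) fix a balanced $\II$ and, for large integers $\nu$, put
\[
Z_\nu=\operatorname{int}\Sigma_{1/4}\cap\{2^{\nu-1}<|z|<2^{\nu+3}\},\qquad Z_\nu'=\Sigma_{1/3}\cap\{2^\nu\le|z|\le2^{\nu+2}\}
\]
By \eqref{eq:abound} and the claim, $u_\nu=C4^{N\nu}-\log|a_\II|$ is non-negative and superharmonic on $Z_\nu$. Let $A_\nu<\infty$ be its mean over $Z_\nu'$. Consecutive sets $Z_\nu'$ overlap in a fixed proportion of their area, so Lemma \ref{lem:pot}(i) gives
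\[
A_{\nu+1}\le C\inf_{Z_{\nu+1}'}u_{\nu+1}\le C(A_\nu+4^{N\nu})
\]
Thus $A_\nu\le C^\nu$. It follows that the integral of $\bigl|\log|a_\II|\bigr|$ over a disk of fixed radius around $z\in\Sigma_{1/2}$ is $O(|z|^C)$. By Chebyshev's inequality, the condition in \eqref{eq:dom} fails only on a part of this disk of area $O(|z|^C|G(z)|^{-1/4m})$. This tends to zero, which proves (L).\qed

\end{document}
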